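\documentclass{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\bh}{\fb(\fh)}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Norm perturbations of E$_0$-semigroups and $q$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modulus is a bounded concave function $\eta$ which vanishes at zero. We determine the moduli for which the bound $\|\alpha_t-\beta_t\|\le\eta(t)$ places two E$_0$-semigroups in the same class. The bound forces cocycle conjugacy if and only if $\eta(t)=O(t)$. For every other modulus we construct an arc of pairwise non-cocycle conjugate $q$-pure E$_0$-semigroups of type II$_0$ which satisfy it. The bound forces equality of type and index if and only if $\int_0^1\eta(t)t^{-3/2}\,dt<\infty$. When this integral diverges, every proper spatial E$_0$-semigroup lies within $\eta$ of one of type III. In particular, the E$_0$-semigroups of type III are dense among all proper ones for the distance $\sup_t\|\alpha_t-\beta_t\|$.
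\end{abstract}

\maketitle

\section{Introduction}

Let $\fh$ be a separable infinite-dimensional Hilbert space. An E$_0$-semigroup is a point-weakly continuous semigroup $\alpha=\{\alpha_t\}_{t\ge0}$ of normal unital $*$-endomorphisms of $\bh$. It is called proper if $\alpha_t$ is not onto for $t>0$. The central problem of the subject is classification up to cocycle conjugacy, and the basic invariants are the type and the index. Our terminology is that of Arveson's book \cite{Arv03}. Powers \cite{Pow03} showed that all spatial E$_0$-semigroups arise from $q$-weight maps. Jankowski, Markiewicz and Powers \cite{JMP12,JMP18} proposed the $q$-pure ones as basic objects for the classification, and classified those which come from $q$-weight maps over finite-dimensional spaces.

We would like to know how much of this classification survives a small perturbation. In the neighboring theories closeness in norm is enough. Type is stable under small perturbations of a von Neumann algebra \cite{KK72}. Two automorphism groups of a von Neumann algebra with $\|\alpha_t-\beta_t\|\to0$ differ by a cocycle, by the theorem of Buchholz and Roberts \cite{BR76}; see also \cite{BHR78}. Two semigroups of isometries with $\limsup_{t\to0}\|V_t-W_t\|<1$ have the same index, as one sees from their Cayley transforms. For E$_0$-semigroups, it has been known since the work of Powers \cite{Pow88} and Arveson \cite{Arv89} that a bounded perturbation of the generator preserves the cocycle conjugacy class. Such a perturbation satisfies $\|\alpha_t-\beta_t\|=O(t)$. We are not aware of an earlier result for any weaker bound.

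In this paper we find the exact limits of stability, both for the cocycle conjugacy class and for the type and the index. Suppose that $\|\alpha_t-\beta_t\|\le\eta(t)$, where $\eta$ is a modulus (Definition~\ref{def-modulus}). For cocycle conjugacy, the classical condition $\eta(t)=O(t)$ cannot be weakened at all. For any other modulus there is a family $\{\beta^r:0\le r\le1\}$ of $q$-pure E$_0$-semigroups of type II$_0$, no two of them cocycle conjugate, with $\|\beta^r_t-\beta^{r'}_t\|\le|r-r'|\eta(t)$ for all $t$ (Theorem~\ref{thm-arc}).

The type and the index are more robust, and their stability is decided by the integral
\begin{equation}\label{integral}
\int_0^1\frac{\eta(t)}{t^{3/2}}\,dt .
\end{equation}
If it converges, then $\alpha$ and $\beta$ have the same type and the same index. In particular, if one of them is a CCR flow, then they are cocycle conjugate (Theorem~\ref{thm-stable}). If it diverges, then for \emph{every} proper spatial $\alpha$ there is a $\beta$ of type III with $\|\alpha_t-\beta_t\|\le\eta(t)$ for all $t\ge0$ (Theorem~\ref{thm-unstable}). Thus $\sqrt t/\log^p(1/t)$ preserves the type exactly when $p>1$. It follows that the E$_0$-semigroups of type III are uniformly dense among the proper ones, so that the proper semigroups arising from $q$-weight maps form a set with empty interior. It also follows that two uniformly close nests of type I factors need not be unitarily equivalent (Corollary~\ref{cor-dense}).

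Several ideas come from earlier work. The criterion of \cite{JMP12} for $q$-corners shows that multiplying the density of an unbounded boundary weight by a phase uniformly close to $1$ can change the cocycle conjugacy class. This suggested the twist in Section~\ref{sec-arc}, which also resembles Rolli's construction of almost representations of free groups \cite{Rol09}. The passage from random sets to product systems is due to Tsirelson \cite{Tsi03} and Liebscher \cite{Lie09}. That weak correlations on many small scales can destroy all units is the principle behind the type III examples of Powers \cite{Pow87} and Tsirelson \cite{Tsi03}; for a recent construction from random sets see \cite{Flo26}.

Section~\ref{sec-prelim} collects the background, and Section~\ref{sec-local} introduces the local perturbations on which both constructions rest. Section~\ref{sec-arc} deals with cocycle conjugacy. Sections~\ref{sec-conv} and~\ref{sec-div} treat the two cases of \eqref{integral}.

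\section{Preliminaries}\label{sec-prelim}

Inner products are conjugate linear in the first variable. The letter $C$ denotes an absolute constant which may change from line to line.

\subsection{E$_0$-semigroups and product systems}
The product system of an E$_0$-semigroup $\alpha$ consists of the spaces
$$
E_t=E^\alpha_t=\{x\in\bh:\alpha_t(A)x=xA\ \text{ for all }A\in\bh\},
$$
with inner product given by $x^*y=(x,y)I$. The Hilbert space norm of $E_t$ is the operator norm. Multiplication identifies $E_s\otimes E_t$ with $E_{s+t}$, and $E_t\otimes\fh$ with $\fh$. We identify the \emph{local algebra} $\fa_t=\alpha_t(\bh)'$ with $\fb(E_t)$ through left multiplication. Then $\alpha_s(\fa_t)=I\otimes\fb(E_t)\subseteq\fa_{s+t}$.

A \emph{cocycle} for $\alpha$ is a strongly continuous family in $\bh$ with $u_0=I$ and $u_{s+t}=u_s\alpha_s(u_t)$. It is \emph{local} if $u_t\in\fa_t$ for all $t$. Two E$_0$-semigroups $\alpha,\beta$ on $\bh$ are cocycle conjugate if and only if $\beta_t=\Ad u_t\circ\alpha_t$ for some unitary cocycle $u$ \cite{Arv89,Arv03}. In that case
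\begin{equation}\label{transport}
E^\beta_t=u_tE_t^\alpha,\qquad (u_sx)(u_ty)=u_{s+t}xy\qquad\forall x\in E^\alpha_s,\ y\in E_t^\alpha .
\end{equation}
If a sequence of E$_0$-semigroups converges in norm, uniformly in $t$, then the limit is clearly an E$_0$-semigroup.

\begin{definition}[\cite{JMP18}]
An E$_0$-semigroup is \emph{$q$-pure} if its positive local cocycles of norm one are totally ordered.
\end{definition}

For CP-flows of type II$_0$ this is the notion studied in \cite{JMP12}.

\subsection{Units and random sets}
A \emph{unit} of $\alpha$ is a strongly continuous semigroup $v$ with $v_t\in E_t$. It is \emph{normalized} if it consists of isometries, which can always be arranged by a factor $e^{ct}$. For two units one has $(v_t,w_t)=e^{tc(v,w)}$, and the \emph{index} of $\alpha$ is the dimension of the Hilbert space of the conditionally positive definite kernel $c$. The semigroup is \emph{spatial} if it has a unit, and of type III otherwise. It is of type I if products of units span the spaces $E_t$, and of type II if it is spatial but not of type I. We need the following two results.

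\begin{theorem}[Arveson \cite{Arv89,Arv03}]\label{thm-arveson}
Two E$_0$-semigroups of type I with the same index are cocycle conjugate. If $\alpha$ is of type I and $v$ is a normalized unit, then the spaces $E_t$ can be identified, compatibly with the products, with the symmetric Fock spaces over $L^2((0,t);\fk)$ in such a way that $v_t$ is the vacuum.
\end{theorem}

\begin{theorem}[Liebscher \cite{Lie09}]\label{thm-liebscher}
Let $v$ be a normalized unit of $\alpha$, and put $P_{a,b}=\alpha_a(v_{b-a}v_{b-a}^*)$. There is a projection valued measure on the closed subsets $Z$ of $[0,t]$, acting on $E_t$, for which $P_{a,b}$ is the projection of the event $Z\cap[a,b]=\emptyset$. Each fixed point lies outside $Z$ almost surely.
\end{theorem}

Thus a vector of norm one in $E_t$ gives a random closed set, and multiplication of vectors corresponds to concatenation of independent sets. Divide $[0,t]$ into \emph{cells} of length $\tau$. For a second normalized unit $w$ we have $|(v_\tau,w_\tau)|^2=e^{-\lambda\tau}$ with $\lambda\ge0$. Therefore
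\begin{equation}\label{binomial}
\text{in the vector $w_t$, the set $Z$ meets the cells independently, each with probability at most $\lambda\tau$.}
\end{equation}

\subsection{Moduli}
\begin{definition}\label{def-modulus}
A \emph{modulus} is a non-zero bounded continuous concave function $\eta:[0,\infty)\to[0,\infty)$ with $\eta(0)=0$.
\end{definition}

A modulus is non-decreasing, and $\eta(t)\ge\eta(s)\min(1,t/s)$ for all $s,t>0$. Either $\eta(t)=O(t)$, or $\eta(t)/t\to\infty$ as $t\to0$. With $\nu=-\eta''$ we have
\begin{equation}\label{concave}
\eta(t)=\int_0^\infty\min(t,s)\,d\nu(s),\qquad \int_0^\infty\frac{\eta(t)}{t^{3/2}}\,dt=4\int_0^\infty\sqrt s\,d\nu(s).
\end{equation}

\section{Local perturbations}\label{sec-local}

We begin with a standard averaging argument; see Christensen \cite{Chr77}.

\begin{lemma}\label{lem-close}
Suppose $\pi,\pi'$ are normal unital $*$-endomorphisms of $\bh$ and $\epsilon=\|\pi-\pi'\|<1$. Then $\pi'=\Ad W\circ\pi$ for a unitary $W$ with $\|W-I\|\le2\epsilon$.
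\end{lemma}
\begin{proof}
The finitely supported signed permutations of an orthonormal basis form a locally finite group which generates $\bh$. Let $X$ be an invariant mean of $\pi'(g)\pi(g)^*$ over this group. Then $\|X-I\|\le\epsilon$, and $\pi'(A)X=X\pi(A)$ for all $A$ by normality. The spectrum of $|X|$ lies in $[1-\epsilon,1+\epsilon]$, so $W=X|X|^{-1}$ has the required properties.
\end{proof}

Given a self-adjoint $h\in\bh$, the equation
\begin{equation}\label{ode}
u_t=I+i\int_0^tu_s\alpha_s(h)\,ds
\end{equation}
defines a unitary cocycle. We write $\alpha^h_t=\Ad u_t\circ\alpha_t$. If $\delta_\alpha$ is the generator of $\alpha$, then the generator of $\alpha^h$ is $\delta_\alpha+i[h,\cdot\,]$. The next statement is of a classical kind (compare \cite{Rob77,BR76}), and we include it for completeness.

\begin{prop}\label{prop-lipschitz}
If $\|\alpha_t-\beta_t\|=O(t)$ as $t\to0$, then $\beta=\alpha^h$ for some $h$. In particular, $\alpha$ and $\beta$ are cocycle conjugate.
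\end{prop}
\begin{proof}
For small $t$ write $\beta_t=\Ad W_t\circ\alpha_t$ with $\|W_t-I\|=O(t)$. Along some sequence $t\to0$ the operators $(W_t-I)/t$ converge weakly to an operator $ih$. Since $W_t+W_t^*-2I=O(t^2)$, $h$ is self-adjoint. If $A$ is in the domain of $\delta_\alpha$, then $\|\alpha_t(A)-A\|=O(t)$, so along the same sequence
$$
t^{-1}(\beta_t(A)-A)=t^{-1}(\alpha_t(A)-A)+t^{-1}[W_t-I,\alpha_t(A)]W_t^*\longrightarrow\delta_\alpha(A)+i[h,A]
$$
$\sigma$-weakly. Testing against the domain of the predual generator of $\beta$, we see that $\delta_\beta$ extends $\delta_\alpha+i[h,\cdot\,]$. Both are generators, so they are equal.
\end{proof}

The following estimate has no counterpart for automorphism groups. It shows that a very large perturbation of the generator moves the semigroup very little, provided it lies in a small local algebra.

\begin{lemma}\label{lem-local}
Let $h=\sum_ja_jh_j$ be a finite sum, where $a_j\ge0$ and $h_j\in\fa_{s_j}$ is a self-adjoint contraction. Then
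$$
\|\alpha^h_t-\alpha_t\|\le2\sum_ja_j\min(t,s_j)\qquad\forall t\ge0.
$$
\end{lemma}
\begin{proof}
Fix $t$. Let $\tilde u$ solve \eqref{ode} on $[0,t]$, with $h$ replaced at time $s$ by the sum of those $a_jh_j$ for which $s+s_j\le t$. All terms of its Dyson series lie in $\fa_t$, hence $\Ad\tilde u_t\circ\alpha_t=\alpha_t$. By Duhamel's formula,
$$
\|u_t-\tilde u_t\|\le\int_0^t\sum_{j:\,s_j>t-s}a_j\,ds=\sum_ja_j\min(t,s_j).\qedhere
$$
\end{proof}

\section{Cocycle conjugacy and $q$-purity}\label{sec-arc}

Throughout this section $\eta$ is a modulus with $\eta(t)/t\to\infty$ as $t\to0$. We choose numbers $t_k>0$ inductively for $k\ge1$, and put
$$
n_k=1+\lceil6\pi2^k/\eta(t_k)\rceil,\qquad \theta_k=\frac\pi{n_k-1}\le\frac{2^{-k}\eta(t_k)}6 .
$$
For fixed $k$ we have $n_kt_k\to0$ as $t_k\to0$. So we can arrange that
\begin{equation}\label{small}
3t_{k+1}<t_k,\qquad 3n_1\cdots n_k\,t_k<2^{-k}.
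\end{equation}

\subsection{A random Cantor set}
A \emph{gap} of a compact set of reals is a bounded component of its complement. We define random compact sets $Y_k$, up to translation, and call them \emph{$k$-blocks}. A $k$-block consists of $n_k$ independent $(k+1)$-blocks separated by $n_k-1$ gaps, which are said to have \emph{depth} $k$. These gaps have lengths $t_k(1+e+U_i)$. Here $e\in\{0,1\}$ is a single fair coin belonging to the block, the $U_i$ are uniform on $(0,1)$, and all these variables are independent of each other and of the sub-blocks.

Thus $Y_1$ is a function of an independent family of coins and uniform variables indexed by a tree. It is obtained by removing all the gaps, in their natural order, from a closed interval whose length is the sum of their lengths. By \eqref{small}, $Y_k$ is a perfect set of Lebesgue measure zero, and
\begin{equation}\label{diam}
\diam Y_k\le2^{1-k}/(n_1\cdots n_{k-1}).
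\end{equation}

For each finite sequence $k_1,\dots,k_m$, place independent copies of $Y_{k_1},\dots,Y_{k_m}$ on $(0,\infty)$ from left to right, letting the starting point and the $m-1$ separating gaps be independent exponential variables. Let $\mu$ be the sum of the laws of these sets with positive summable weights, plus a unit mass at $\emptyset$. Let $\mu_t$ be its restriction to the subsets of $[0,t]$. We write $\sigma_tZ=(Z-t)\cap[0,\infty)$.

The image of $\mu$ under $Z\mapsto(Z\cap[0,t],\sigma_tZ)$ is equivalent to $\mu_t\otimes\mu$. Indeed, a concatenation of two strings of blocks is a string of blocks whose separating gaps have a density. Conversely, $t\notin Z$ almost everywhere, so after finitely many replacements of a block by its sub-blocks, $t$ lies outside the convex hull of every block. These replacements again produce gaps which have a density.

Put $\fh=L^2(\mu)$ and $E_t=L^2(\mu_t)$. As in \cite{Tsi03,Lie09}, the square roots of the Radon--Nikodym derivatives give associative identifications $\fh=E_t\otimes\fh$, and $\alpha_t(A)=I\otimes A$ is a proper E$_0$-semigroup. It has the unit $S_t\zeta=1_{\{\emptyset\}}\otimes\zeta$. For a multiplication operator $f$ we have $\alpha_t(f)=f\circ\sigma_t$, and $f\in\fa_t$ if and only if $f$ depends only on $Z\cap[0,t]$. The projection $P_{a,b}$ of the unit $S$ is the indicator of $Z\cap[a,b]=\emptyset$. These projections generate the maximal abelian algebra $L^\infty(\mu)$. Finally, on non-empty sets $\mu$ is equivalent to the product of Lebesgue measure in $\min Z$ and a measure in $Z-\min Z$.

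\subsection{Twisting the gaps}
Define $\theta(\ell)=\theta_k$ for $t_k<\ell<2t_k$, and $\theta(\ell)=0$ if $\ell$ is in none of these disjoint intervals. Let $h_k(Z)=\theta_k/t_k$ if $Z$ has a gap $(a,b)$ with $a<t_k$ and $t_k<b-a<2t_k$, and let $h_k(Z)=0$ otherwise. There is at most one such gap. Hence
$$
\int_0^th_k(\sigma_sZ)\,ds=\sum_{(a,b)}\frac{\theta_k}{t_k}\,\big|[0,t]\cap(a-t_k,a]\big|,
$$
where the sum runs over the gaps of $Z$ with length in $(t_k,2t_k)$. The terms with $b\le t$ form a function of $Z\cap[0,t]$. Let $\varphi_{k,t}(Z)$ be the sum of the terms with $b>t$. These come only from times $s>t-3t_k$, so $0\le\varphi_{k,t}\le3\theta_k\min(1,t/t_k)$. Therefore $\varphi_t=\sum_k\varphi_{k,t}$ converges uniformly in $t$ and $Z$, and
\begin{equation}\label{phi-bound}
0\le\varphi_t\le\tfrac12\sum_k2^{-k}\eta(t_k)\min(1,t/t_k)\le\tfrac12\eta(t).
\end{equation}
For $0\le r\le1$ we define
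$$
\beta^r_t=\Ad(e^{ir\varphi_t})\circ\alpha_t,\qquad S^r_t=e^{ir\varphi_t}S_t .
$$
The cocycle \eqref{ode} for $r(h_1+\dots+h_k)$ is $\exp(ir\sum_{j\le k}\varphi_{j,t})$ times a function of $Z\cap[0,t]$ which equals $1$ at $\emptyset$. Letting $k\to\infty$, we see that $\beta^r$ is an E$_0$-semigroup and that $S^r$ is a unit for it.

Each $\beta^r_t$ agrees with $\alpha_t$ on $L^\infty(\mu)$, so the unit $S^r$ has the same projections $P_{a,b}$ as $S$. By \eqref{binomial}, the set $Z\cap[0,t]$ is almost surely finite in any unit of $\beta^r$. Being perfect or empty, it is empty. Thus every unit of $\beta^r$ has the form $e^{\lambda t}S^r_t$, and $\beta^r$ is of type II$_0$.

\begin{lemma}\label{lem-morphism}
Let $V$ be a contractive cocycle for $\beta^{r'}$ such that $V_t\beta^{r'}_t(A)=\beta^r_t(A)V_t$ for all $t$ and $A$. Then there is a measurable translation invariant function $\Theta$ on compact sets, with $\Theta(\emptyset)=1$, such that
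\begin{equation}\label{functional}
\Theta(Z'\cup Z'')=e^{i(r-r')\theta(\ell)}\,\Theta(Z')\,\Theta(Z'')
\end{equation}
for $\mu\otimes\mu$-almost every pair of non-empty sets with $\ell=\min Z''-\max Z'>0$. If $V$ is unitary, then $|\Theta|=1$. If $r=r'$, then $V_t$ is multiplication by $e^{\lambda t}\Theta(Z\cap[0,t])$ for some $\lambda\in\cc$.
\end{lemma}
\begin{proof}
The families $V_tS_t^{r'}$ and $V_t^*S^r_t$ are units of $\beta^r$ and $\beta^{r'}$, respectively. So they are scalar multiples of $S^r_t$ and $S_t^{r'}$, and therefore $V_t$ commutes with $P_{0,t}$. We multiply $V_t$ by a factor $e^{-\lambda t}$ so that $V_tS_t^{r'}=S_t^r$.

By the intertwining relation, $V_a$ commutes with $P_{a',b'}$ whenever $a'\ge a$. For $a<b\le t$, the projection $P_{a,b}$ therefore commutes with each factor in
$$
V_t=V_a\,\beta^{r'}_a(V_{b-a})\,\beta^{r'}_b(V_{t-b}).
$$
It follows that $V_t\in L^\infty(\mu)$. Since $e^{-ir\varphi_t}V_te^{ir'\varphi_t}\in\fa_t$, we obtain almost everywhere
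\begin{equation}\label{V-form}
V_t(Z)=e^{i(r-r')\varphi_t(Z)}\chi_t(Z\cap[0,t]),\qquad \chi_t(\emptyset)=1,\qquad V_{s+t}(Z)=V_s(Z)V_t(\sigma_sZ).
\end{equation}

For $Z\subset(1,t)$ put $\Theta(Z)=V_t(Z)$. This does not depend on $t$, because $V_s(\emptyset)=1$. For $x>0$ we have $\varphi_x(Z+x)=0$, so \eqref{V-form} gives $\Theta(Z+x)=\Theta(Z)$ almost everywhere. By Fubini's theorem, $\Theta$ agrees almost everywhere with a function of $Z-\min Z$, and we use that function to define $\Theta$ on all translates.

Now let $Z'\subset(1,s)$ and $Z''\subset(s,t)$ be non-empty, where $s,t$ are rational. Then $\varphi_s(Z')=0$ and $\varphi_s(Z'\cup Z'')=\theta(\ell)+\varphi_s(Z'')$. Hence
$$
V_s(Z'\cup Z'')=e^{i(r-r')\theta(\ell)}\,V_s(Z')\,V_s(Z'').
$$
Multiplying by $V_{t-s}(Z''-s)$ gives \eqref{functional}. The statement about unitary $V$ is clear. If $r=r'$ and $Z\subset(0,t)$, then \eqref{V-form} gives $\chi_t(Z)=V_{t+1}(Z+1)=\Theta(Z)$.
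\end{proof}

\begin{theorem}\label{thm-arc}
Let $\eta$ be a modulus which is not $O(t)$ as $t\to0$. Then the E$_0$-semigroups $\beta^r$, $0\le r\le1$, are $q$-pure, of type II$_0$, and pairwise non-cocycle conjugate. Furthermore,
$$
\|\beta^r_t-\beta_t^{r'}\|\le|r-r'|\,\eta(t)\qquad\forall t\ge0.
$$
\end{theorem}
\begin{proof}
We have already found the type, and the estimate follows from \eqref{phi-bound}. Let $V$ and $\Theta$ be as in Lemma~\ref{lem-morphism}. Iterating \eqref{functional}, we find that for every $k$, almost surely,
\begin{equation}\label{iterate}
\Theta(Y_1)=\exp\Big(i(r-r')\sum\theta(\ell)\Big)\prod\Theta(Y).
\end{equation}
Here the sum runs over the lengths of the gaps of $Y_1$ of depth at most $k$, and the product runs over its $(k+1)$-blocks.

Suppose $\beta^r$ and $\beta^{r'}$ are cocycle conjugate. Then we may take $V$ unitary, so $f=\Theta(Y_1)$ has modulus one. Let $\rho_k$ be the measure preserving map which reverses the coin of the first $k$-block and leaves all other variables unchanged. It changes the sum in \eqref{iterate} by $\pm(n_k-1)\theta_k=\pm\pi$, and it only translates the $(k+1)$-blocks. Hence
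$$
\|f\circ\rho_k-f\|_2=|e^{i\pi(r-r')}-1|\qquad\forall k.
$$
The left side tends to zero, because $f$ is an $L^2$ limit of functions of finitely many variables. Therefore $r=r'$.

Now suppose that $r=r'$ and $V$ is a positive local cocycle of norm one. Then $\Theta\ge0$, and by \eqref{iterate} the variable $\Theta(Y_1)$ depends only on the variables of depth greater than $k$, for every $k$. By Kolmogorov's zero-one law it is a constant $c\ge0$. The factors in \eqref{iterate} are non-negative, independent and identically distributed, so they are constant as well. Thus $\Theta(Y_k)=c^{1/(n_1\cdots n_{k-1})}$, and on a string of blocks $Y_{k_1},\dots,Y_{k_m}$ we have
$$
\Theta=c^{L},\qquad L=\sum_{i=1}^m\frac1{n_1\cdots n_{k_i-1}}.
$$
By \eqref{diam}, $L$ is essentially unbounded on the subsets of any interval. Since $\|V_t\|=1$, we conclude that $c\le1$ and $e^{\lambda t}=1$. So $V$ is determined by $c\in[0,1]$ and increases with $c$. Hence $\beta^r$ is $q$-pure.
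\end{proof}

\section{The convergent case}\label{sec-conv}

We will compare the product systems of two close E$_0$-semigroups cell by cell. Halving the cells changes the comparison by a tensor power of a unitary close to the identity. The following lemma controls such powers, and the square root in it is the source of the exponent in \eqref{integral}.

\begin{lemma}\label{lem-power}
Let $v$ be a unit vector in a Hilbert space, and let $D$ be a unitary with $\|D-I\|\le\epsilon\le1$ and $(v,Dv)\ge0$. On the $m$-th tensor power, let $N$ be the sum of the $m$ copies of $I-vv^*$. Then for all $y$,
$$
\|(D^{\otimes m}-I)y\|\le C\epsilon\big(\|Ny\|+\sqrt m\,\|(N+I)^{1/2}y\|\big).
$$
\end{lemma}
\begin{proof}
Write $Dv=\cos\phi\,v+\sin\phi\,w$, with $w\perp v$ a unit vector and $0\le\phi\le C\epsilon$. (If $Dv=v$, take $\phi=0$ and $w=0$.) Let $\sigma=wv^*$ and $R=\exp(\phi(\sigma-\sigma^*))$. Then $D=RD'$, where $D'v=v$ and $\|D'-I\|\le C\epsilon$. Decomposing $y$ according to the set of factors orthogonal to $v$, we get $\|(D'^{\otimes m}-I)y\|\le C\epsilon\|Ny\|$.

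Let $A$ be the sum of the $m$ copies $\sigma_i$ of $\sigma$. The Cauchy--Schwarz inequality gives $AA^*\le m\sum_i\sigma_i\sigma_i^*\le mN$. Also $A^*A=AA^*+\sum_i[\sigma_i^*,\sigma_i]\le m(N+I)$. Since $R^{\otimes m}=\exp(\phi(A-A^*))$, we have
$$
\|(R^{\otimes m}-I)y\|\le\phi\|(A-A^*)y\|\le2\phi\sqrt m\,\|(N+I)^{1/2}y\|.
$$
Adding the two estimates proves the lemma.
\end{proof}

\begin{theorem}\label{thm-stable}
Let $\eta$ be a modulus for which \eqref{integral} converges. Suppose $\alpha$ and $\beta$ are E$_0$-semigroups on $\bh$ with $\|\alpha_t-\beta_t\|\le\eta(t)$ for all small $t$. Then they have the same type, and if they are spatial they have the same index. In particular, if $\alpha$ is of type I, then $\beta$ is cocycle conjugate to $\alpha$.
\end{theorem}
\begin{proof}
Put $\tau_k=2^{-k}$, $\eta_k=\eta(\tau_k)$ and $b_k=\eta_k/\sqrt{\tau_k}$. The hypothesis says that $\sum_kb_k<\infty$. We consider only $k\ge k_0$, where $k_0$ is large. By symmetry it suffices to assume that $\alpha$ has a normalized unit $v$, and to prove that $\beta$ is spatial, that its index is at least that of $\alpha$, and that it is of type I if $\alpha$ is.

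\emph{Discrete cocycles.} By Lemma~\ref{lem-close} there are unitaries $W_k$ with $\beta_{\tau_k}=\Ad W_k\circ\alpha_{\tau_k}$ and $\|W_k-I\|\le2\eta_k$. The semigroup laws show that
$$
D_k=W_k^*\,W_{k+1}\,\alpha_{\tau_{k+1}}(W_{k+1})
$$
lies in $\fa_{\tau_k}$, and $\|D_k-I\|\le6\eta_k$. The argument $\psi_k$ of $(v_{\tau_k},D_kv_{\tau_k})$ satisfies $|\psi_k|\le C\eta_k$. Define $\vartheta_{k_0}=0$ and $2\vartheta_{k+1}=\vartheta_k-\psi_k$, so that $\sum|\vartheta_k|\le\sum|\psi_k|<\infty$. Replacing $W_k$ by $e^{i\vartheta_k}W_k$ replaces $D_k$ by $e^{-i\psi_k}D_k$. After this change,
$$
(v_{\tau_k},D_kv_{\tau_k})\ge0,\qquad\|D_k-I\|\le C\eta_k,\qquad\sum_k\|W_k-I\|<\infty .
$$
For $t=m\tau_k$ let
$$
u_t^{k}=W_k\,\alpha_{\tau_k}(W_k)\cdots\alpha_{(m-1)\tau_k}(W_k).
$$
This is a cocycle over $\tau_k\nn$ which implements $\beta$, so it maps $E^\alpha_t$ unitarily onto $E_t^\beta$. Since $D_k$ is local,
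$$
u^{k+1}_t=u^k_tG_k,\qquad\text{where }G_k=D_k^{\otimes m}\text{ on }E^\alpha_t=(E^\alpha_{\tau_k})^{\otimes m}.
$$
Let $N_k$ be the operator which counts the cells of length $\tau_k$ met by $Z$. For $t\le1$, Lemma~\ref{lem-power} gives
\begin{equation}\label{G-bound}
\|(G_k-I)y\|\le Cb_k\big(\|N_ky\|+\sqrt t\,\|(N_k+I)^{1/2}y\|\big)\qquad\forall y\in E^\alpha_t.
\end{equation}

\emph{Units.} Let $w$ be a normalized unit of $\alpha$. By \eqref{binomial}, $\|N_kw_t\|^2\le\lambda t+\lambda^2t^2$. So for dyadic $t\le1$ we have $\|(G_k-I)w_t\|\le C_w\sqrt t\,b_k$, where $C_w$ depends only on $w$. Hence
$$
\tilde w_t=\lim_{k\to\infty}u^k_tw_t\in E^\beta_t
$$
exists in norm. By the cocycle identity the limit exists for all dyadic $t$, and it is a semigroup of isometries. Moreover
$$
\|\tilde w_{\tau_k}-w_{\tau_k}\|\le\|W_k-I\|+C_w\sqrt{\tau_k}\sum_{j\ge k}b_j,
$$
which is summable in $k$. Using binary expansions, we find that $\|\tilde w_t-w_t\|\to0$ as $t\to0$ through dyadic values. So $\tilde w$ extends to a strongly continuous semigroup of isometries, which by continuity is a unit of $\beta$. For any two normalized units we have $(\tilde w_t,\tilde w'_t)=(w_t,w'_t)$. Thus $w\mapsto\tilde w$ preserves the kernel $c$, and the index of $\beta$ is at least that of $\alpha$.

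\emph{Type I.} Suppose $\alpha$ is of type I, and fix a dyadic $t\le1$. Let $N$ be the number operator of the Fock space $E_t^\alpha$ given by Theorem~\ref{thm-arveson}. It commutes with $N_k$, and $N_k\le N$. By \eqref{G-bound}, $u_t^k$ converges strongly on $E^\alpha_t$ to an isometry $J:E_t^\alpha\to E_t^\beta$, and
\begin{equation}\label{J-bound}
\|(J-u^k_t)1_{\{N\le L\}}\|\le C(L+1)\sum_{j\ge k}b_j\qquad\forall L\in\nn.
\end{equation}
The map $J$ sends products of units at dyadic times to products of units, and the former span $E^\alpha_t$. So it remains to prove that $J$ is onto.

Let $x\in E_t^\beta$ have norm one, and let $y_k=(u_t^k)^*x$, so that $y_{k+1}=G_k^*y_k$. Given $\epsilon>0$, choose $k_1$ with $\sum_{k\ge k_1}b_k<\epsilon$, and then choose $M$ so that $z_{k_1}=1_{\{N\le M\}}y_{k_1}$ is within $\epsilon$ of $y_{k_1}$. For a cell $\Delta$, let $N_\Delta$ be its number operator and let $\Pi_\Delta=1_{\{N_\Delta\le M\}}$. Let $\Pi_k$ be the product of the $\Pi_\Delta$ over the cells of length $\tau_k$. For $k\ge k_1$ define
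$$
z_{k+1}=\Pi_kG_k^*z_k .
$$
Since $\Pi_k\le\Pi_{k+1}$, we have $z_k=\Pi_kz_k$ for all $k\geq k_1$. Write $D_\Delta$ for the copy of $D_k$ in the cell $\Delta$. There are at most $1/\tau_k$ cells, so
$$
\|(I-\Pi_k)G_k^*z_k\|^2\le\sum_\Delta\|(I-\Pi_\Delta)D_\Delta^*z_k\|^2=\sum_\Delta\|(I-\Pi_\Delta)(D_\Delta^*-I)z_k\|^2\le Cb_k^2 .
$$
Hence $\|y_k-z_k\|\le C\epsilon$ for all $k\ge k_1$. Next, the factors of $\Pi_kG_k^*$ belonging to the other cells are contractions commuting with $N_\Delta$, so
$$
\|N_\Delta^{1/2}z_{k+1}\|\le\|N_\Delta^{1/2}\Pi_\Delta D_\Delta^*z_k\|\le\|N_\Delta^{1/2}z_k\|+C\sqrt M\,\eta_k .
$$
Taking the $\ell^2$ norm over the cells, we obtain
$$
\|N^{1/2}z_{k+1}\|\le\|N^{1/2}z_k\|+C\sqrt M\,b_k .
$$
Therefore $\sup_k\|N^{1/2}z_k\|<\infty$. So there is one $L$ such that $y_k'=1_{\{N\le L\}}z_k$ is within $C\epsilon$ of $y_k$ for all $k\ge k_1$. Since $x=u_t^ky_k$, \eqref{J-bound} gives $\limsup_k\|x-Jy_k'\|\le C\epsilon$. Thus $J$ is onto, and $\beta$ is of type I. The last assertion of the theorem now follows from Theorem~\ref{thm-arveson}.
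\end{proof}

\section{The divergent case}\label{sec-div}

Fix a vector $\xi\in\fh$ of norm one. For an E$_0$-semigroup $\alpha$, $T>0$ and $n\in\nn$, define
$$
\kappa(\alpha,T,n)=\sup\big\{\|(x_1\cdots x_n)^*\xi\|:x_i\in E^\alpha_{T/n},\ \|x_i\|=1\big\}.
$$
If $\alpha$ has a normalized unit $v$, then for all $n$,
\begin{equation}\label{kappa-unit}
\kappa(\alpha,T,n)\ge\|v_T^*\xi\|,\qquad\text{and}\qquad\lim_{T\to0}\|v_T^*\xi\|=1 .
\end{equation}
Replacing each $x_i$ by $Wx_i$, with $W$ from Lemma~\ref{lem-close}, we see that
\begin{equation}\label{kappa-cont}
|\kappa(\alpha,T,n)-\kappa(\beta,T,n)|\le2n\,\|\alpha_{T/n}-\beta_{T/n}\|
\end{equation}
whenever the norm on the right is less than one.

Our aim is to make $\kappa$ small by a local perturbation. We will find an approximate copy of white noise inside the product system, in which every particle is a small cluster of points. A perturbation which creates such particles takes us far from all product vectors.

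\subsection{Clusters}
Let $\Gamma_t$ be the space of finite subsets of $(0,t)$, with Lebesgue measure on each simplex and unit mass at $\emptyset$. The Fock spaces $F_t=L^2(\Gamma_t)$ satisfy $F_s\otimes F_t=F_{s+t}$, and we denote the vacuum by $\Omega$. For $\tau>0$, let $\Gamma^\tau_t$ consist of $\emptyset$ and the subsets of $(0,t-3\tau)$ whose points are more than $3\tau$ apart.

\begin{lemma}\label{lem-embed}
Let $\alpha$ be proper, with a normalized unit $v$, and let $\tau>0$. There are partial isometries $J_t:F_t\to E_t$, with initial spaces $L^2(\Gamma_t^\tau)$, which have the following properties.
\begin{enumerate}[(i)]
\item $J_t\Omega=v_t$, and $J_s\otimes J_t=J_{s+t}\,1_{\Gamma^\tau_s\times\Gamma^\tau_t}$.
\item If $y$ is supported on a Borel set $X\subseteq\Gamma_t$, then $J_ty$ is supported on unions $Z_1\cup\dots\cup Z_m$ of closed sets with $\tau<\diam Z_i\le3\tau$ and $\{\min Z_1,\dots,\min Z_m\}\in X$.
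\end{enumerate}
\end{lemma}
\begin{proof}
Let $E_\infty$ be the inductive limit of the $E_t$ under the maps $x\mapsto xv_s$. The projection valued measures of Theorem~\ref{thm-liebscher} combine to one on the compact subsets of $[0,\infty)$, and $E_t$ is the subspace where $Z\subseteq[0,t]$. Let $\mathfrak L\subset E_\infty$ be the subspace where $\tau<\diam Z\le3\tau$. It is non-zero, since it contains $xv_\tau x$ for every $x\in E_\tau$ orthogonal to $v_\tau$.

Left multiplication by $v_s$ is a strongly continuous semigroup of isometries of $\mathfrak L$, and its range projections are those of the events $\min Z>s$. They decrease to zero. By Cooper's theorem \cite{Coo47}, this semigroup is a multiple of the right shift on $L^2(0,\infty)$, and $\min Z$ is the position variable. Choose one copy $j:L^2(0,\infty)\to\mathfrak L$ of the shift. If $f$ is supported in $[0,b]$, then $j(f)\in E_{b+3\tau}$.

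Suppose $0\le a_1<\dots<a_{m+1}=t$ and $f_i$ is supported in $[a_i,a_{i+1}-3\tau]$. We set
$$
J_t(f_1\otimes\dots\otimes f_m)=v_{a_1}\,j\big(f_1(a_1+\cdot\,)\big)\cdots j\big(f_m(a_m+\cdot\,)\big),
$$
where the $i$-th of the last $m$ factors is regarded as an element of $E_{a_{i+1}-a_i}$. This does not depend on the choice of the $a_i$, because $j$ intertwines the shifts. We also set $J_t\Omega=v_t$. These functions are total in $L^2(\Gamma_t^\tau)$, and it is enough to use those whose factors are supported in dyadic intervals.

The points $p_i=\min Z_i$ can be recovered from $Z$, by $p_1=\min Z$ and $p_{i+1}=\min\big(Z\cap(p_i+3\tau,\infty)\big)$. To compare two of our functions, we may subdivide so that all supporting intervals have the same length. If the two lists of intervals differ, then the functions are orthogonal, and so are their images. If the lists agree, then both inner products equal $\prod_i(f_i,f_i')$. So $J_t$ extends to an isometry of $L^2(\Gamma^\tau_t)$, and it intertwines the functions of the configuration with the same functions of $\{p_1,\dots,p_m\}$. This gives (ii), and (i) is immediate from the definition.
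\end{proof}

\begin{lemma}\label{lem-orth}
Let $T>0$ and $M\in\nn$. Suppose $y\in F_{2T}$ is supported on sets which have at most $M$ points and meet $(0,T)$. Let $J_{2T}$ be given by Lemma~\ref{lem-embed} with $\tau=T/n$. Then
$$
\lim_{n\to\infty}\ \sup\big\{\|(x_1\cdots x_n)^*J_{2T}y\|:x_i\in E_\tau,\ \|x_i\|=1\big\}=0 .
$$
\end{lemma}
\begin{proof}
Assume $\|y\|\le1$ and let $x=x_1\cdots x_n$. Let $S\subseteq\{1,\dots,n\}$ index the cells of $[0,T]$ met by $Z$. In the vector $x$ the events $i\in S$ are independent, with probabilities $q_i$, say. Put $q=\sum q_i$. If $\zeta\in E_{2T}$ is supported on an event $Q$ depending only on $S$, then $\|x^*\zeta\|\le\mathbb P_x(Q)^{1/2}\|\zeta\|$.

Fix $A\ge10M$. The vector $J_{2T}y$ is supported on the event $|S|\le5M$. If $q\ge A$, then this event has probability at most $4/A$ in $x$, by Chebyshev's inequality.

Suppose that $q<A$. The set $\mathcal I=\{i:q_i>A^{-2}\}$ has at most $A^3$ elements. Let $X$ be the union of $[T-3\tau,T]$ and the set of those $p$ for which $[p,p+3\tau]$ meets a cell indexed by $\mathcal I$. Its measure is at most $(4A^3+3)\tau$. Let $y'$ be the restriction of $y$ to the sets which avoid $X$. Then $\|y-y'\|\to0$ as $n\to\infty$, uniformly in $x$. By Lemma~\ref{lem-embed}(ii), $J_{2T}y'$ is supported on the event that $S\setminus\mathcal I$ contains two elements $i<i'\le i+4$. In $x$, this event has probability at most $4qA^{-2}\le4/A$.

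So the upper limit in the statement is at most $2/\sqrt A$, and $A$ is arbitrarily large.
\end{proof}

\subsection{Destroying the units}
From now on $s_j=2^{-j}$, and $c_j\ge0$ is a sequence with $\sum_jc_j\sqrt{s_j}=\infty$.

\begin{prop}\label{prop-step}
Let $\alpha$ be proper and spatial, and let $j_0\in\nn$. There are $T<1/j_0$, $n\in\nn$, $j_1>j_0$ and a self-adjoint $h\in\bh$ such that $\kappa(\alpha^h,T,n)<1/2$ and
$$
\|\alpha^h_t-\alpha_t\|\le\sum_{j_0\le j<j_1}c_j\min(t,s_j)\qquad\forall t\ge0 .
$$
\end{prop}
\begin{proof}
Let $v$ be a normalized unit. Choose $T<1/j_0$ so small that $\xi'=v_{2T}^*\xi$ satisfies $\|\xi-v_{2T}\xi'\|\le1/20$.

\emph{The white noise model.} Let $B$ be a standard Brownian motion. The Wiener--It\^o isomorphism identifies $F_t$ with the $L^2$ space of the increments of $B$ on $[0,t]$, compatibly with the tensor products, and it takes $\Omega$ to the constant $1$. Let $g(z)=\max(-K,\min(z,K))$. We choose $K$ so that $z-g(z)$ has $L^2$ norm at most $10^{-3}$ for the standard Gaussian measure. Since $\sum c_j\sqrt{s_j}$ diverges, there are numbers $0\le a_j\le c_j/2$, vanishing unless $j_0\le j<j_1$ and $s_j\le T$, such that
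$$
\sum_ja_j\sqrt{s_j}=6K/\sqrt T .
$$
For $0\le t\le T$ define the bounded random variables
$$
f_j(t)=\frac1K\,g\Big(\frac{B_{t+s_j}-B_t}{\sqrt{s_j}}\Big),\qquad f(t)=\sum_ja_jf_j(t),\qquad\Phi_t=\int_0^tf(s)\,ds .
$$
Let $G$ be the Gaussian variable obtained from $\Phi_T$ by replacing $g(z)$ with $z$. The errors in the $j$-th term have mean zero, and they are independent at times more than $s_j$ apart. Hence
$$
\|\Phi_T-G\|_2\le\frac{10^{-3}}K\sum_ja_j\sqrt{2Ts_j}<\frac1{100}.
$$
On the other hand,
$$
\mathbb E(GB_T)=\frac1K\sum_j\frac{a_j}{\sqrt{s_j}}\int_0^T\min(s_j,T-t)\,dt\ge\frac T{2K}\sum_ja_j\sqrt{s_j}=3\sqrt T .
$$
So the conditional variance of $G$, given the increments of $B$ on $[T,2T]$, is at least $9$.

Let $y=e^{-i\Phi_T}\in F_{2T}$. Its restriction $y_0$ to the sets which miss $(0,T)$ is its conditional expectation given those increments. Therefore $\|y_0\|\le e^{-9/2}+1/100<1/20$. For $M$ large we can write
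\begin{equation}\label{split}
y=y_0+y_1+y_2,\qquad\|y_0\|,\|y_2\|<1/20,
\end{equation}
where $y_1$ satisfies the hypothesis of Lemma~\ref{lem-orth}.

\emph{Transfer to $\alpha$.} Let $n$ be large, let $\tau=T/n$, and let $J_t$ be as in Lemma~\ref{lem-embed}. Regarding $f_j(0)$ as a multiplication operator on $F_{s_j}$, put
$$
h_j=J_{s_j}f_j(0)J_{s_j}^*\in\fa_{s_j},\qquad h=\sum_ja_jh_j .
$$
Each $h_j$ is a self-adjoint contraction, so Lemma~\ref{lem-local} gives the required bound on $\|\alpha^h_t-\alpha_t\|$, for every $n$.

As $n\to\infty$, the indicators of the sets $\Gamma_s^\tau$ tend strongly to $I$. By Lemma~\ref{lem-embed}(i), for fixed $t\le T$ and $j$, the difference between $J_{2T}$ and $J_t\otimes J_{s_j}\otimes J_{2T-t-s_j}$ therefore tends strongly to zero. The operators $\alpha_t(h_j)$ and $f_j(t)$ act on the middle factors of these tensor products. It follows that
$$
\|(\alpha_t(h)J_{2T}-J_{2T}f(t))z\|\to0\qquad\forall z\in F_{2T}.
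$$
Let $u$ be the cocycle \eqref{ode} of $h$. We have $u_t\in\fa_{2T}$ for $t\le T$. Differentiating $u_tJ_{2T}e^{-i\Phi_t}$, we obtain
\begin{equation}\label{duhamel}
\|u_T^*v_{2T}-J_{2T}y\|\le\int_0^T\big\|(\alpha_t(h)J_{2T}-J_{2T}f(t))e^{-i\Phi_t}\big\|\,dt .
\end{equation}
The integrand is at most $2\sum_ja_j$, and $\Phi$ does not depend on $n$. So the right side tends to zero by dominated convergence.

By \eqref{transport}, $\kappa(\alpha^h,T,n)$ is the supremum of $\|(x_1\cdots x_n)^*u_T^*\xi\|$ over the vectors $x_i\in E^\alpha_\tau$ of norm one. We replace $\xi$ by $v_{2T}\xi'$, and then apply \eqref{duhamel}, \eqref{split} and Lemma~\ref{lem-orth}. This gives $\kappa(\alpha^h,T,n)\le3/20+o(1)$ as $n\to\infty$, and it remains to take $n$ large.
\end{proof}

\begin{theorem}\label{thm-unstable}
Let $\eta$ be a modulus for which \eqref{integral} diverges, and let $\alpha$ be a proper spatial E$_0$-semigroup. Then there is an E$_0$-semigroup $\beta$ of type III such that
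$$
\|\alpha_t-\beta_t\|\le\eta(t)\qquad\forall t\ge0.
$$
Furthermore, $\beta$ is a uniform limit of cocycle perturbations of $\alpha$, and there is no unitary $X$ with $X\alpha_t(\bh)X^*=\beta_t(\bh)$ for all $t$.
\end{theorem}
\begin{proof}
Let $\nu$ be as in \eqref{concave}, and put $c_j=\nu((s_j,2s_j])$ for $j\ge1$. Then
$$
\sum_jc_j\min(t,s_j)\le\eta(t),\qquad\sum_jc_js_j<\infty,\qquad\sum_jc_j\sqrt{s_j}=\infty .
$$
Starting from $\alpha^{(0)}=\alpha$, we apply Proposition~\ref{prop-step} repeatedly. It produces cocycle perturbations $\alpha^{(k)}$ of $\alpha^{(k-1)}$, which are again proper and spatial, together with $T_k<1/k$ and $n_k$ such that $\kappa(\alpha^{(k)},T_k,n_k)<1/2$. At step $k+1$ we choose $j_0>k$ beyond all the indices used so far, and so large that $\sum_{j\ge j_0}c_js_j\le1/(8n_k)$.

The steps use disjoint sets of indices. Hence $\alpha^{(k)}$ converges uniformly to an E$_0$-semigroup $\beta$ with $\|\alpha_t-\beta_t\|\le\eta(t)$, and $\|\alpha_t^{(k)}-\beta_t\|\le1/(8n_k)$ for all $t$. By \eqref{kappa-cont},
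\begin{equation}\label{final}
\kappa(\beta,T_k,n_k)\le3/4\qquad\forall k.
\end{equation}
In view of \eqref{kappa-unit}, $\beta$ has no unit.

Suppose a unitary $X$ as in the statement exists, and let $P_{a,b}$ be the projections of a normalized unit of $\alpha$. Then $XP_{a,b}X^*$ is a minimal projection of $\beta_a(\bh)\cap\beta_b(\bh)'$. So for all $T$ and $n$ we have $XP_{0,T}X^*=xx^*$, where $x$ is a product of $n$ vectors of norm one in $E^\beta_{T/n}$. Thus $\kappa(\beta,T,n)\ge\|XP_{0,T}X^*\xi\|$, which tends to $1$ as $T\to0$. This contradicts \eqref{final}.
\end{proof}

Applying the theorem to $\eta(t)=\min(\epsilon,\sqrt t)$, we obtain the following.

\begin{cor}\label{cor-dense}
The E$_0$-semigroups of type III are dense in the set of proper E$_0$-semigroups of $\bh$ for the metric $\sup_{t\ge0}\|\alpha_t-\beta_t\|$. Moreover, for every $\epsilon>0$ there are two nests of type I factors $\{\alpha_t(\bh)\}$ and $\{\beta_t(\bh)\}$ which are not unitarily equivalent, although for every $t$ the unit balls of the corresponding factors are within Hausdorff distance $\epsilon$.
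\end{cor}

We remark that Theorem~\ref{thm-unstable} leaves some natural questions open. We do not know whether the spatial E$_0$-semigroups are also dense in this metric, or whether CCR flows of different positive indices have cocycle perturbations which are arbitrarily close to each other.

\end{document}
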